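\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\U}{\mathcal U}
\newcommand{\Ut}{\widetilde{\mathcal U}}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Calg}{C^{\mathrm{alg}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

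\title{A short proof of residue field domination\\ in henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the residue field domination theorem of Ealy, Haskell and Simon. It uses no resolutions, needs no bound on the Galois group, and allows arbitrary imaginary parameters. The same method yields their theorem on $\RV$-domination and their description of stably dominated types. Their passage from stable domination to residue field domination is proved over an algebraically closed base, and shown to fail over the smaller base for which it was stated.
\end{abstract}

\section{Introduction}

Haskell, Hrushovski and Macpherson \cite{HHM} showed that many types in an algebraically closed valued field are governed by their stable part. An analogue for real closed valued fields was found in \cite{EHM}. Ealy, Haskell and Simon \cite{EHS} then treated henselian fields of equicharacteristic $0$ with bounded Galois group. Their main theorem \cite[Theorem 4.5]{EHS} states that a separated, unramified extension with regular residue field extension is dominated by its residue field. We prove it in the following stronger form, for every henselian field $K$ of equicharacteristic $0$. The notation is explained below.

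\begin{mainthm}
Let $C\subseteq L$ be subfields of $K$ such that $L$ is separated over $C$, $\Gamma_L=\Gamma_C$, and $k_L$ is regular over $k_C$. Let $B\supseteq C$ be any set of imaginaries such that $k_L$ and $k(B)$ are algebraically independent over $k_C$. Then $\tp(L/Ck_L)\vdash\tp(L/B\,\RV)$, and hence $\tp(B/Ck_L)\vdash\tp(B/L)$.
\end{mainthm}

The proof in \cite{EHS} has two halves. When $B$ is a field, an isomorphism is constructed on the compositum and shown to respect the power predicates of a language with full quantifier elimination. When $B$ lies in the geometric sorts, it is replaced by a resolution: a field over which $B$ is definable and whose residue field is no larger than $k(\acl(B))$. This requires carrying out Chapter 11 of \cite{HHM} inside a field that is not algebraically closed.

Our main observation is that the residue field of a representative of $B$ need not be small. It only has to be independent from $k_L$, and \emph{any} representative can be moved over $B$ into such a position (Lemma~\ref{move}). As for the first half, a one-line inequality shows that no leading term changes (Proposition~\ref{key}), so the structure of $\RV$ never has to be examined. The whole proof consists of Section~2 and the first two proofs of Section~3. Its only model-theoretic input beyond compactness is the elimination of field quantifiers.

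The other theorems announced in \cite{EHS} follow the same route. For $\RV$-domination \cite[Theorem 3.11]{EHS}, the linear independence of monomials replaces the auxiliary valuation built from a chain of places (Theorem~\ref{rvdom}). The algebraic description of stable domination \cite[Theorem 3.6]{EHS} is Theorem~\ref{char}. Finally, \cite[Theorem 4.6]{EHS} asserts that a type which is stably dominated in the algebraic closure is residue field dominated over $C^+=\acl(C)\cap\dcl(Ca)$. This is false as stated (Example~\ref{counter}). We prove it with $\acl(C)$ in place of $C^+$, for $a$ in any of the geometric sorts (Theorem~\ref{transfer}).

\medskip
Several later papers are close to this one. Vicar\'ia \cite{V} removed the bound on the Galois group for elements of the field sort by adding sorts for the groups $k^\times/(k^\times)^n$. Mutlu and Wang \cite{MW} characterized dominated types in that language. Cubides Kovacsics, Rideau-Kikuchi and Vicar\'ia \cite{CRV} allow an imaginary \emph{base}, which we do not. They impose conditions on the value group and use codes for modules and a descent theorem.

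Our tools have precedents. Proposition~\ref{key} is a form of \cite[Proposition 12.11]{HHM}, and leading terms are computed from separated bases in \cite{EHS,CHY,HM}. Lemma~\ref{move} is proved by the classical argument for fields of definition. It is a case of the existence of nonforking extensions for stable formulas, which is used for the linear sorts in \cite{CRV}. What we believe to be new is its use in place of resolutions. In Section~4, the averaging of conjugates comes from \cite[Proposition 2.4]{EHS}, the passage from definable types to separated bases from \cite{CD}, and the use of triangular bases of lattices from \cite{HHM}. A similar persistence of separated bases in the algebraic closure appears in \cite{HR}.

\medskip
The rest of the Introduction fixes notation and recalls the definitions. Section~2 derives a type implication from a separated basis. Section~3 proves the main theorem and $\RV$-domination. Section~4, on which the earlier sections do not depend, concerns stable domination.

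\subsection{Notation}

Let $\U$ be a monster model of a theory of henselian valued fields of equicharacteristic $0$. It has field sort $K$, valuation ring $\OO$ with maximal ideal $\m$, residue field $k$, value group $\Gamma$, and leading term map $\rv:K\to\RV=K^\times/(1+\m)\cup\{0\}$. Any additional structure on $\RV$, $k$ and $\Gamma$ is permitted, so the language of \cite{EHS} is included. We work in $\U^{\mathrm{eq}}$. Tuples may be infinite, and all tuples, subfields and parameter sets other than the sorts themselves are small.

For a set $A$ we put $k(A)=\dcl(A)\cap k$. A subfield $F\subseteq K$ has residue field $k_F$ and value group $\Gamma_F$. A \emph{unit} is an element of valuation $0$. For subfields of $k$, we write $E\perp_D F$ if $DE$ and $DF$ are algebraically independent over $D$. If $D\subseteq E\cap F$ and $E$ is regular over $D$, this implies that $E$ and $F$ are linearly disjoint over $D$ \cite[VIII, 4.12]{Lang}.

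\subsection{Quantifier elimination}

\begin{fact}[{\cite{Bas}; for additional structure see \cite[Theorem A]{Rid}}]\label{qe}
Every formula $\varphi(x,\xi)$, with $x$ ranging over $K$ and $\xi$ over $\RV$, is equivalent to a formula $\psi(\rv(P_1(x)),\dots,\rv(P_s(x)),\xi)$, where $P_i\in\Z[x]$ and all variables of $\psi$ range over $\RV$.
\end{fact}

\subsection{Domination: definition and conventions}

\begin{defi}[{\cite[Definition 1.7]{EHS}}]
The type $\tp(a/C)$ is \emph{residue field dominated} if $\tp(b/Ck(Ca))\vdash\tp(b/Ca)$ for every $b$ with $k(Ca)\perp_{k(C)}k(Cb)$.
\end{defi}

We let $b$ range over all imaginaries. We use freely that $\tp(A/E)\vdash\tp(A/EB)$ is equivalent to $\tp(B/E)\vdash\tp(B/EA)$: both say that $\tp(A/E)\cup\tp(B/E)$ is complete.

The hypotheses in \cite{EHS} are phrased over $k(C)$, while the proofs use linear disjointness over $k_C$ (see Corollary 3.2 and Remark 3.3 there). The two fields are thus tacitly identified. We make this identification whenever we recover a statement of \cite{EHS}. Example~\ref{convention} shows that it cannot be dropped.

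\section{Separated bases}

\begin{defi}
A tuple $(\ell_1,\dots,\ell_n)$ of nonzero elements is \emph{separated over} a subfield $F$ if $v(\sum f_i\ell_i)=\min v(f_i\ell_i)$ for all $f_i\in F$. An extension $L$ of $C$ is \emph{separated over $C$} if every finite subset of $L$ lies in the $C$-span of a tuple from $L$ that is separated over $C$.
\end{defi}

This follows from the \emph{good separated basis property} assumed in \cite{EHS}, which asks that every finite-dimensional $C$-subspace have a separated basis in which values congruent modulo $\Gamma_C$ are equal.

Multiplying the entries of a tuple by nonzero elements of $F$ does not affect separatedness over $F$. Dividing the $f_i$ by one of least valuation and taking residues, we see that
\begin{equation}\label{units}
\parbox{0.8\textwidth}{a tuple of units is separated over $F$ if and only if its residues are linearly independent over $k_F$.}
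\end{equation}

\begin{prop}\label{key}
Let $L,M\supseteq C$ be subfields of $K$, with $L$ separated over $C$. Suppose that every tuple from $L$ that is separated over $C$ is separated over $M$. Then $\tp(L/C\rv(L))\vdash\tp(L/M\,\RV)$.
\end{prop}

\begin{proof}
Let $\sigma\in\Aut(\U/C\rv(L))$. By Fact~\ref{qe}, it is enough to show that $\rv(P(\sigma a))=\rv(P(a))$ for every finite tuple $a$ from $L$ and every $P\in M[x]$. Write the monomials in $a$ that occur in $P(a)$ as $C$-linear combinations of a separated tuple $(\ell_i)$. As $\sigma$ fixes $C$, we get
\[
P(a)=\sum m_i\ell_i,\qquad P(\sigma a)=\sum m_i\,\sigma\ell_i
\]
with the same $m_i\in M$. We may assume that some $m_i$ is nonzero. As $\sigma$ fixes $\rv(\ell_i)$, we have $v(\sigma\ell_i-\ell_i)>v(\ell_i)$. Therefore
\[
v\bigl(P(\sigma a)-P(a)\bigr)>\min v(m_i\ell_i)=v(P(a)).\qedhere
\]
\end{proof}

\section{Imaginaries and domination}

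The next lemma makes no use of the valuation.

\begin{lemma}\label{move}
For any set $B$, tuple $d$ and subfield $E\subseteq k$, there is $d'\equiv_B d$ such that $k(Bd')\perp_{k(B)}E$.
\end{lemma}

\begin{proof}
Let $y$ be a transcendence basis of $k(Bd)$ over $k(B)$. We claim that no nonzero polynomial over $k$ vanishes at all conjugates of $y$ over $B$. Otherwise, take such a polynomial $P$ with the fewest monomials and with one coefficient equal to $1$. For $\sigma\in\Aut(\U/B)$, the polynomial $P-\sigma P$ also vanishes at all conjugates and has fewer monomials, so it is zero. Thus $P$ has coefficients in $k(B)$, contrary to the choice of $y$.

Applying the claim to products, we see that any finitely many nonzero polynomials are simultaneously nonzero at some conjugate of $y$. By compactness, there is $\sigma\in\Aut(\U/B)$ such that $\sigma y$ is algebraically independent over $k(B)E$. Put $d'=\sigma d$.
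\end{proof}

\begin{theorem}\label{main}
Let $C\subseteq L$ be subfields of $K$ such that $L$ is separated over $C$, $\Gamma_L=\Gamma_C$, and $k_L$ is regular over $k_C$. Let $B\supseteq C$ be any set of imaginaries with $k_L\perp_{k_C}k(B)$. Then $\tp(L/Ck_L)\vdash\tp(L/B\,\RV)$, and hence $\tp(B/Ck_L)\vdash\tp(B/L)$.
\end{theorem}

\begin{proof}
Choose a tuple $d$ from $K$ with $B\subseteq\dcl(d)$. By Lemma~\ref{move}, we may assume that $k(Bd)\perp_{k(B)}k_L$. Put $M=C(d)$. Then $k_L\perp_{k_C}k_M$ by transitivity, so $k_L$ and $k_M$ are linearly disjoint over $k_C$ by regularity.

Since $\Gamma_L=\Gamma_C$, a tuple from $L$ that is separated over $C$ can be scaled by elements of $C$ to consist of units. Their residues are linearly independent over $k_C$, hence over $k_M$, so the tuple is separated over $M$ by \eqref{units}. Proposition~\ref{key} gives $\tp(L/C\rv(L))\vdash\tp(L/M\,\RV)$. This suffices, because $\rv(L)=\rv(C)\cdot k_L$ and $B\subseteq\dcl(M)$.
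\end{proof}

\begin{cor}[{\cite[Theorem 4.5]{EHS}}]\label{ehs}
Let $C$ be a subfield with $k(C)=k_C$, and $a$ a possibly infinite tuple from $K$. If $C(a)$ is separated over $C$, $\Gamma_{C(a)}=\Gamma_C$, and $k(Ca)$ is regular over $k(C)$, then $\tp(a/C)$ is residue field dominated.
\end{cor}

\begin{proof}
Take $L=C(a)$ and $B=Cb$, and note that $k_L\subseteq k(Ca)$.
\end{proof}

\begin{ex}\label{convention}
The corollary fails if $k(C)=k_C$ is omitted. Work in $\mathbb R((t))$ with $C=\Q((t))$ and $a=\sum_n\sqrt{p_n}\,t^n$, where $p_n$ is the $n$th prime. The field $C(a)$ has value group $\Z$, and has the good separated basis property since $C$ is maximal \cite{Baur}. Let $R$ be the field of real algebraic numbers. By the Ax--Kochen--Ershov theorem, $R((t))$ is an elementary substructure, so $k(Ca)=k(C)=R$. The relative algebraic closure of $C$ is also an elementary substructure. It omits $a$, since the coefficients of each of its elements lie in a number field. So $a\notin\dcl(Ck(Ca))$, and domination fails for $b=a$.
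\end{ex}

\subsection{RV-domination}

Let $L,M\supseteq C$ be subfields with $\Gamma_L\subseteq\Gamma_M$. The independence of their $\RV$-fibres over $C\Gamma_L$, in the sense of \cite[Definition 3.7]{EHS}, gives the following condition, since independent families extend to bases.
\begin{enumerate}
\item[(I)] Suppose that $a_1,\dots,a_r\in L^\times$ have $\Q$-linearly independent values modulo $\Gamma_C$, that $e_j\in M$ satisfy $v(e_j)=v(a_j)$, and that $y_1,\dots,y_s\in k_L$ are algebraically independent over $k_C$. Then $\res(a_1/e_1),\dots,\res(a_r/e_r),y_1,\dots,y_s$ are algebraically independent over $k_M$.
\end{enumerate}
Since $\rv(L)$ lies in the fibres above $\Gamma_L$, the next result contains \cite[Theorem 3.11]{EHS}.

\begin{theorem}\label{rvdom}
Suppose that $L$ is separated over $C$, $k_L$ is regular over $k_C$, and $\Gamma_L/\Gamma_C$ is torsion-free. If $M\supseteq C$ is a subfield with $\Gamma_L\subseteq\Gamma_M$ that satisfies \textup{(I)}, then $\tp(M/C\rv(L))\vdash\tp(M/L)$.
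\end{theorem}

\begin{proof}
By (I) with $r=0$, the fields $k_L$ and $k_M$ are linearly disjoint over $k_C$. Let $(\ell_i)$ be a tuple from $L$ that is separated over $C$. The $v(\ell_i)$ generate a free subgroup of $\Gamma_L/\Gamma_C$. Choose $a_1,\dots,a_r\in L$ whose values give a basis of it, and $e_j\in M$ with $v(e_j)=v(a_j)$. By (I), the elements $t_j=\res(a_j/e_j)$ are algebraically independent over $k_Lk_M$.

After scaling by elements of $C$, we have $\ell_i=a^{\nu_i}u_i$ with $\nu_i\in\Z^r$ and $u_i$ a unit of $L$. For each $\nu$, the $u_i$ with $\nu_i=\nu$ are separated over $C$. So their residues are linearly independent over $k_C$, hence over $k_M$. Distinct monomials $t^\nu$ are linearly independent over $k_Lk_M$. It follows that the elements
\[
\res(\ell_i/e^{\nu_i})=t^{\nu_i}\res(u_i)
\]
are linearly independent over $k_M$. By \eqref{units}, $(\ell_i)$ is separated over $M$, and Proposition~\ref{key} applies.
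\end{proof}

\section{Stable domination and the geometric sorts}

Let $\Ut\supseteq\U$ be a monster model of ACVF in the geometric sorts. A subscript $0$ refers to $\Ut$; thus $k_0(A)$ and $\Gamma_0(A)$ are the traces of $\dcl_0(A)$ on its residue field and value group. Recall that $\tp_0(a/A)$ is \emph{stably dominated} if $\tp_0(b/A\,\mathrm{St}_A(Aa))\vdash\tp_0(b/Aa)$ whenever $\mathrm{St}_A(Aa)$ and $\mathrm{St}_A(Ab)$ are independent. Here $\mathrm{St}_A$ consists of the $A$-definable stable, stably embedded sets, among them the residue field. We need these standard properties.

\begin{fact}\label{sd}
\begin{enumerate}[(a)]
\item $\tp_0(a/A)$ is stably dominated if and only if $\tp_0(a/\acl_0(A))$ is \cite[3.31]{HHM}.
\item In that case $\tp_0(a/\acl_0(A))$ has an $\acl_0(A)$-definable global extension, $\Gamma_0(Aa)=\Gamma_0(A)$, and $\tp_0(b/A)$ is stably dominated for all $b\in\dcl_0(Aa)$ \cite[3.13, 10.8, 6.12]{HHM}.
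\item If $\tp_0(a/A)$ and $\tp_0(b/Aa)$ are stably dominated, so is $\tp_0(ab/A)$ \cite[6.11]{HHM}. The generic type of an $A$-definable closed ball is stably dominated over $A$.
\item Over a maximal field, every finite-dimensional subspace of a valued field extension has a separated basis \cite{Baur}, \cite[12.1]{HHM}.
\end{enumerate}
\end{fact}

\subsection{The algebraic characterization}

\begin{theorem}[{\cite[Theorem 3.6]{EHS}}]\label{char}
Let $C$ be a subfield of $\Ut$ and $a$ a tuple of field elements. Suppose that the henselization $L$ of $C(a)$ is regular over $C$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\tp_0(a/C)$ is stably dominated.
\item $L$ has the good separated basis property over $C$, and $\Gamma_L/\Gamma_C$ is torsion.
\end{enumerate}
\end{theorem}

The word ``unramified'' in the original statement must be understood in this sense, namely $\Gamma_0(L)=\Gamma_0(C)$. Indeed, a generic element of the closed ball $v(x)\geq 1/2$ over $\mathbb C((t))$ satisfies (i) and enlarges the value group.

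\begin{proof}
For $c\in(\Calg)^n$, let $c^*\in C^n$ be the average of its conjugates over $C$. Every automorphism of $\Calg$ over $C$ extends to $L\Calg$ over $L$, by regularity, and the extension preserves $v$, as $L$ is henselian. Since the residue characteristic is $0$, this gives
\begin{equation}\label{avg}
v(c^*\cdot\ell)\geq v(c\cdot\ell)\qquad\text{for all }\ell\in L^n.
\end{equation}
Note also that $c_j=1$ implies $c_j^*=1$.

Assume (ii). If $\ell\in L^n$ is separated over $C$ and $c_j=1$, then $v(c\cdot\ell)\leq v(c^*\cdot\ell)\leq v(\ell_j)$. By scaling, $\ell$ is separated over $\Calg$. Hence $L\Calg$ is separated over $\Calg$. The two fields have the same value group, and the residue field of $\Calg$ is algebraically closed, so Theorem~\ref{main} applies to them in $\Ut$. Independence of the stable parts implies algebraic independence of the residue fields. Thus $\tp_0(a/\Calg)$ is stably dominated, and Fact~\ref{sd}(a) gives (i).

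Assume (i). By Fact~\ref{sd}(b), $\Gamma_L/\Gamma_C$ is torsion. If $C$ is trivially valued, so is $L$, and every basis is good and separated. Otherwise $\Calg$ is a model of ACVF. Let $\ell\in L^n$ be linearly independent over $C$, hence over $\Calg$. We claim that $v(c\cdot\ell)$ attains a maximum on $\{c\in C^n:c_n=1\}$.

Choose a maximal algebraically closed field $F\supseteq\Calg$ such that $\tp_0(\ell/F)$ is definable over $\Calg$. Then $\ell$ is linearly independent over $F$, and its $F$-span has a separated basis $(f_j)$. Let $\lambda$ be the linear form on this span that gives the coefficient of $\ell_n$. If $x=\sum x_jf_j$ and $\lambda(x)=1$, then $v(x_j\lambda(f_j))\leq0$ for some $j$, and so
\[
v(x)\leq v(x_jf_j)\leq v(f_j/\lambda(f_j)).
\]
Thus the maximum over $F$ is attained at one of the elements $f_j/\lambda(f_j)$. The relation $v(c\cdot\ell)\leq v(c'\cdot\ell)$ on $F^n$ is definable over $\Calg\preceq F$. So the maximum is attained at a point $c$ of $(\Calg)^n$, and by \eqref{avg} at $c^*$. This proves the claim.

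For $w$ in the $C$-span of $\ell_1,\dots,\ell_{n-1}$, maximality gives $v(c^*\cdot\ell+w)=\min\{v(c^*\cdot\ell),v(w)\}$. So adjoining $c^*\cdot\ell$ to a separated basis of that span gives a separated basis of the span of $\ell$. By induction, every finite-dimensional subspace has a separated basis, and scaling makes it good.
\end{proof}

\subsection{From stable domination to residue field domination}

The geometric sorts of $\U$ consist of $K$, the $\OO$-lattices $\Lambda\subseteq K^n$, and the elements of the spaces $\Lambda/\m\Lambda$. They include $\Gamma$, $k$ and $\RV$. If $A$ lies in these sorts then $k_0(A)\subseteq k(A)$, because $k_0(K)=k$ and automorphisms of $\U$ are elementary maps in $\Ut$.

The first hypothesis below holds in the setting of \cite{EHS}, where representatives of the cosets are named by constants. The second is weaker than the identification $k(C)=k_C$.

\begin{theorem}\label{transfer}
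Let $C\subseteq K$ be a subfield such that, for every $n\geq 1$, each coset of $(k^\times)^n$ in $k^\times$ meets $k(C)$, and such that $k(C)$ is algebraic over $k_C$. Let $a$ be a tuple from $K$ or a finite tuple from the geometric sorts of $\U$. If $\tp_0(a/C)$ is stably dominated, then $\tp(a/\acl(C))$ is residue field dominated.
\end{theorem}

\begin{proof}
Replace $C$ by its relative algebraic closure in $K$. By Hensel's lemma, $k_C$ is now relatively algebraically closed in $k$. The field $k(\acl(C))$ is algebraic over the original $k(C)$, so it equals $k_C$. Moreover, $\Gamma/\Gamma_C$ is torsion-free. For if $nv(x)=v(c)$ with $c\in C^\times$, the first hypothesis lets us change $x$ by a unit of $K$ and $c$ by a unit of $C$ so that $x^n/c\in1+\m$. Then $c$ is an $n$th power in $K$, hence in $C$.

Call a set $A\supseteq C$ in the geometric sorts \emph{dominated} if $\tp(B/Ck_0(A))\vdash\tp(B/A)$ for all $B\supseteq C$ with $k_0(A)\perp_{k_C}k(B)$. Taking $B=\acl(C)b$, we see that it suffices to prove that $Ca$ is dominated.

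\medskip\noindent\emph{Step 1: field elements.} Let $d$ be a tuple from $K$ with $\tp_0(d/C)$ stably dominated, and let $L\subseteq K$ be the henselization of $C(d)$. Then $L$ is regular over $C$ and $k_L$ is regular over $k_C$. By Theorem~\ref{char}, $L$ is separated over $C$ and $\Gamma_L/\Gamma_C$ is torsion, hence trivial. So Theorem~\ref{main} applies to $L$. Its conclusion allows parameters from $k$, so every $A$ with $Cd\subseteq A\subseteq\dcl(L\,k_0(A))$ is dominated. This proves the theorem when $a$ lies in $K$.

\medskip\noindent\emph{Step 2: removing a generic point.} Let $X=x_0+\OO$, with $x_0\in K$, be a ball that is $A$-definable in $\Ut$. Call $x\in X\cap K$ \emph{generic} if $x+\m\notin\acl_0(A)$; such points exist by saturation. We show that if $Ax$ is dominated for all generic $x$, then $A$ is dominated.

We first compute $k_0(Ax)$, working in $\Ut$. The set $X/\m$ is an affine line over the residue field. Let $f$ be an $A$-definable function from $X$ to the residue field. The residue field of a Gauss extension is a rational function field. So, by compactness, $f$ agrees with a rational function $r$ on $X/\m$ outside finitely many classes. Both $r$ and the set of exceptional classes are determined by $f$, so they are $A$-definable, and $f(x)=r(x+\m)$ for generic $x$. If $r$ is not constant, the average of its zeros and poles in $X/\m$ is an $A$-definable point.

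Hence, if $X/\m$ has no $A$-definable point, then $k_0(Ax)=k_0(A)$ and we are done. If it has such a point $o$, then $k_0(Ax)=k_0(A)(y)$, where $y=(x+\m)-o$. As $x$ runs through $X\cap K$, $y$ runs through $k$.

In this case, fix $B$ with $k_0(A)\perp_{k_C}k(B)$ and a formula $\varphi(z)\in\tp(B/A)$. If $y$ is transcendental over $k_0(A)k(B)$, then $x$ is generic and $k_0(Ax)\perp_{k_C}k(B)$. Since $Ax$ is dominated, there is a formula $\psi(z,Y)$ over $Ck_0(A)$ such that
\[
\psi(B,y)\ \wedge\ \forall z\,\bigl(\psi(z,y)\to\varphi(z)\bigr).
\]
By compactness, this holds for all but finitely many $y\in k$, with $\psi$ depending on $y$. In particular it holds for some integer $y$, and so $\tp(B/Ck_0(A))\vdash\varphi$.

\medskip\noindent\emph{Step 3: lattices.} Let $a'$ list the field elements in $a$, and let $\Lambda$ be the direct sum of the lattices underlying its other entries. Given a basis of $\Lambda$, these entries are described by coordinates in $k$.

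The lattice $\Lambda$ has an upper triangular basis. The values of its diagonal entries lie in $\Gamma_0(Ca)\cap\Gamma$, which is $\Gamma_C$ by Fact~\ref{sd}(b). After applying a diagonal matrix over $C$ to $\Lambda$, we may require the diagonal entries to be $1$. List the entries above the diagonal as $x_1,\dots,x_N$, column by column, reading each column upwards. Given $x_1,\dots,x_{j-1}$, the possible values of $x_j$ form a coset of $\OO$, definable in $\Ut$ over $Cax_1\dots x_{j-1}$. Indeed, two choices of a column that agree below row $i$ differ by an arbitrary $\OO$-combination of the first $i$ columns.

Choose each $x_j$ generic in its coset. By Fact~\ref{sd}(c), $\tp_0(ax_1\dots x_N/C)$ is stably dominated. By Step~1 with $d=a'x_1\dots x_N$, the set $Cax_1\dots x_N$ is dominated, for every such choice. Step~2 now removes $x_N,\dots,x_1$ in turn.
\end{proof}

The base $\acl(C)$ cannot be reduced to $C^+=\acl(C)\cap\dcl(Ca)$. The following example contradicts \cite[Theorem 4.6]{EHS}, and also \cite[Proposition 1.12]{EHS}, on which that theorem relies.

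\begin{ex}\label{counter}
Let $F=\mathbb C((x))$, and work in $F((z^\Q))$ with the $z$-adic valuation. The Galois group is $\widehat\Z$, and the powers of $x$ serve as the constants of \cite{EHS}. Choose $r,s\in\mathbb C$ algebraically independent over $\Q$, and put $u=r+xs$. Let $F_0$, $F_1$, $F_2$ be the relative algebraic closures in $F$ of $\Q(x)$, $\Q(x,r)$, $\Q(x,u)$. Two applications of the Ax--Kochen--Ershov theorem show that each $F_i((z^\Q))$ is an elementary substructure. Put
\[
C=F_0((z^2)),\qquad a=rz,\qquad b=uz.
\]
Then $k(C)=k_C=F_0$. Over $\Calg$, the element $a/z$ is generic in $\OO$, so $\tp_0(a/C)$ is stably dominated. Also $k(C^+a)\subseteq F_1$ and $k(C^+b)\subseteq F_2$, and $F_1\perp_{F_0}F_2$.

Let $\rho$ act on coefficients by an automorphism of $\mathbb C$ over $\Q^{\mathrm{alg}}$ that sends $r$ to $-r$. Let $\tau$ be the automorphism over $F$ given by $z^q\mapsto e^{\pi iq}z^q$. Then $\rho$ fixes $F_0((z^\Q))$, hence $\acl(C)$, while $\tau\rho$ fixes $Ca$. So $\tau$ fixes $C^+$. It also fixes the residue field, and therefore $b$ and $\tau b=-b$ have the same type over $C^+k(C^+a)$. However, $\res(b/a)-1=xs/r$ is not a square in $F$, whereas $\res(-b/a)-1=-2-xs/r$ is a square. Thus $\tp(a/C^+)$ is not residue field dominated.
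\end{ex}

\end{document}
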